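# Infinite Markov length at an interacting critical point: a non-perturbative proof and the exponent of the tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Grover recently argued that an irrelevant perturbation which breaks detailed balance gives a critical Gibbs state a power-law conditional mutual information (CMI) that disappears in the continuum limit. Their argument uses scaling at second order in the perturbation, and their solvable examples are Gaussian. Here we prove the effect in an interacting system at finite coupling. We let the critical two-dimensional Ising model drive a massless free field through a derivative coupling of any order $n\ge3$, including the Toom-like one. The scaling limit is unchanged, yet at every nonzero coupling the exact CMI is bounded below by a power of the buffer width. We prove cutoff suppression at second order for all $n\ge3$, and for the exact CMI at weak coupling when $n\ge15$. We also derive two inequalities that hold for any finite-range Gibbs state. Combined with dynamic scaling, they fix the exponent of the tail to be $d+z+2|\omega|$, which predicts $6.8\pm0.4$ for Toom's automaton.

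**Introduction.** A classical Gibbs state with finite-range interactions is spatially Markovian even at criticality: the CMI $I(A:C|B)$ vanishes once $B$ is thicker than the interaction range. More generally, exponential decay of the CMI defines a Markov length, which controls whether local evolution can be locally reversed [1]. We use the annular geometry in lattice units. Region $A$ is a cube of side $l$, $B$ is a surrounding shell of thickness $l_B$, and $C$ is the rest. We write $I(l,l_B)$ for the CMI, defined as the supremum over finite subsets of $C$.

Chen and Grover [2] considered a dynamical perturbation of strength $\epsilon$ that changes a critical Gibbs state $P_0$ to $P_0(1+\epsilon V+\dots)$. Let $V_X$ be the mean of $V$ given region $X$, and let $\|\cdot\|$ be the root-mean-square norm. Then

$$I=\epsilon^2I^{(2)}+\dots,\qquad I^{(2)}=\tfrac12\|V_\times\|^2,\qquad V_\times=V-V_{AB}-V_{BC}+V_B. \tag{1}$$

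For a perturbation with renormalization-group (RG) eigenvalue $\omega<0$, they proposed

$$I^{(2)}(l,l_B)\simeq l_B^{-2|\omega|}\,\Phi(l_B/l), \tag{2}$$

with $\Phi$ generically a power law at large argument. Such a tail is *cutoff-suppressed*: it vanishes when $l,l_B\to\infty$ at fixed ratio, although the Markov length is infinite.

For interacting fixed points this leaves three questions. Is the amplitude nonzero? Does the tail survive at finite $\epsilon$? What is the power?

Later work extends the field-theory argument to other diagnostics in Toom's automaton [3]. Infinite Markov lengths have also been obtained in hierarchical models [4] and under weak quantum channels or rapidly relaxing Lindbladians [5,6]. Non-Gibbsian stationary measures [7] and generic long-range correlations [8] are much older. We know of no proof of the mechanism of Ref. [2] at an interacting critical point. Below we answer the first two questions rigorously for a class of models, and the third in general, assuming dynamic scaling.

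**A free field driven by a critical Ising model.** Take the nearest-neighbor Ising model on $\mathbb Z^d$, $d\ge2$, at its critical temperature. At each time step every site tosses a fair coin. A spin $s_x$ receives a heat-bath update if its coin shows heads and all neighboring coins show tails [9]. We call the transition operator $\mathsf K$.

The second field is a real height $\psi_x$ with harness dynamics [10], driven by the spins:

$$\psi(t)=\Pi\,\psi(t-1)+\epsilon\,Ds(t)+\zeta(t),\qquad \Pi=1+\frac{\nabla^2}{4d}. \tag{3}$$

Here $\zeta$ is unit Gaussian white noise. The operator $D$ is any nonzero real homogeneous polynomial of degree $n\ge d+1$ in the lattice derivatives $\nabla_i$. In $d=2$, the choice $D=\nabla_1^3+\nabla_2^3$ gives an interacting counterpart of the two-component model of Ref. [2].

At $\epsilon=0$ the dynamics obeys detailed balance with respect to

$$H=-\beta_c\sum_{\langle xy\rangle}s_xs_y+\tfrac12\langle\psi,\Lambda\psi\rangle,\qquad \Lambda=1-\Pi^2 ,$$

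so the CMI vanishes for $l_B\ge2$. For $\epsilon\ne0$ detailed balance is broken (App. A). The steady state reached from a flat initial height is

$$\psi=\psi^0+\epsilon Z,\qquad Z=\sum_{t\ge0}\Pi^tD\,s^t,\qquad s^t\equiv s(-t). \tag{4}$$

The free field $\psi^0$ has covariance $\Lambda^{-1}$ and is independent of the spins. In $d=2$ only height differences are defined, and "the heights in a region" means the differences within it.

Let $G(y,t)=\langle s_0\,\mathsf K^ts_y\rangle$. We need two signatures of criticality: for some $0<\eta<2$ and $0<\kappa\le1$,

$$G(y,0)\lesssim|y|^{-(d-2+\eta)},\qquad \chi(t)\equiv\sum_y[G(y,0)-G(y,t)]\gtrsim t^{\kappa}. \tag{5}$$

The symbols $\lesssim,\gtrsim$ hide constants independent of lengths and times. In App. A we derive Eq. (5) for $d=2$ from published theorems, so **the following results are unconditional in two dimensions**. In higher dimensions they hold whenever Eq. (5) does, as is expected for $d=3$.

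**Power-law CMI at every coupling.** Our main result has four parts.

(i) *The perturbation is irrelevant.* The spins keep their Ising distribution. Averaged against a smooth function on scale $L$, the shift $\epsilon Z$ is at most of order $L^{2-n}$, whereas $\psi^0$ fluctuates by $L^{1-d/2}$. The scaling limit is therefore the same for all $\epsilon$.

(ii) *The Markov length is infinite for every $\epsilon\neq0$.* There is an exponent $N$, independent of $\epsilon$, such that for each fixed $l$ and all large $l_B$,

$$I(l,l_B)\gtrsim l_B^{-N}. \tag{6}$$

Moreover, $\limsup_{l_B\to\infty}l_B^{\,p}\,I(l,l_B)=\infty$ for every $p>4n+d$.

(iii) *The tail is cutoff-suppressed.* For $l\lesssim l_B$,

$$I^{(2)}(l,l_B)\le l_B^{-(2n-d-2)+o(1)}. \tag{7}$$

For any $0<p<n/2-2d-1$ and sufficiently small $|\epsilon|$, the exact CMI obeys

$$I(l,l_B)\lesssim l^d\,l_B^{-p}. \tag{8}$$

Thus for $n>6d+2$ and weak coupling, the exact CMI lies between two power laws and vanishes as a power of the cutoff in the continuum limit.

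(iv) *The effect is generic.* Consider all local perturbations of the $\epsilon=0$ dynamics for which $V_\times$ exists. Those whose $I^{(2)}(1,l_B)$ decays faster than every power form a proper linear subspace.

The idea behind (ii) is to treat a snapshot as a noisy record of the past. Set $Y=\Lambda Z$, and estimate $Y$ from the present spins and heights. Small CMI makes the optimal estimate nearly local, and then its errors have short-ranged covariance. Together with $\eta>0$, this forces the long-wavelength error to be no larger than the $n$-th derivative of white noise.

The actual error is larger by a power of the scale. Critical slowing down makes the past magnetization fluctuate anomalously given the present spins, and an irrelevant coupling records too little of that history in the heights. This contradiction requires no expansion in $\epsilon$.

The End Matter proves (i) and (ii). Appendix B proves Eq. (8), and App. C proves Eq. (7) and (iv).

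**The exponent of the tail.** Now take any translation-invariant, finite-range Gibbs state of finite-valued spins on a torus of volume $\mathcal V$. Let $E_X$ average over the spins in $X$ at fixed exterior. The heat-bath generator is $\mathcal L=-\sum_x(1-E_x)$. A translation-invariant perturbation with source $\Sigma$ gives $V=\int_0^\infty e^{t\mathcal L}\Sigma\,dt$ [2]. For $l_B$ beyond the interaction range, the projections $E_A$ and $E_C$ commute, and $V_\times=(1-E_A)(1-E_C)V$.

Let $\tau(l)$ be the relaxation time of a cube of side $l$, maximized over boundary conditions. The Poincaré inequality in $A$ gives

$$\|V_\times\|^2\le\tau(l)\sum_{x\in A}\|(1-E_x)(1-E_C)V\|^2 .$$

Each term can only grow if $C$ is enlarged to all sites farther than $l_B$ from $x$. Hence

$$I^{(2)}(l,l_B)\le l^d\,\tau(l)\,I^{(2)}(1,l_B). \tag{9}$$

For a bound in the other direction, write $V=e^{t\mathcal L}V+V^{<t}$, where $V^{<t}$ is the integral up to time $t$. Translation-invariant functions satisfy $\|(1-E_0)f\|^2=-\langle f\mathcal Lf\rangle/\mathcal V$. Therefore

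$$\sqrt{2I^{(2)}(1,l_B)}\le\sqrt{\mathcal S(2t)}+\|V^{<t}_\times\|,\qquad \mathcal S(t)=\frac1{\mathcal V}\int_t^\infty\langle\Sigma\,e^{t'\mathcal L}\Sigma\rangle\,dt'. \tag{10}$$

Equations (9) and (10) are exact. To extract an exponent we make three scaling assumptions, at a fixed point with a single dynamic exponent $z$.

1. Equation (2) holds at $l=l_B$ with nonzero amplitude.
2. The density of $\Sigma$ has dimension $d+z+|\omega|$, as the eigenvalue $\omega$ requires, so $\mathcal S(t)\sim t^{-(d+z+2|\omega|)/z}$. Local terms in $V$ do not affect $V_\times$ and are discarded first.
3. Times scale as lengths to the power $z$. That is, $\tau(l)\sim l^z$, and $V_\times^{<t}$ is negligible when $t\le l_B^{z-\delta}$ for any fixed $\delta>0$.

Equation (9) at $l=l_B$ then bounds $I^{(2)}(1,l_B)$ from below. Equation (10) at $t=l_B^{z-\delta}$ bounds it from above. The exponents agree:

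$$I^{(2)}(1,l_B)=l_B^{-(d+z+2|\omega|)+o(1)}. \tag{11}$$

The same exponent holds at any fixed $l$, by Eq. (9) and the chain-rule bound $I(l,l_B)\ge I(1,l_B+l)$. Matching to Eq. (2) gives $\Phi(y)\sim y^{-(d+z)}$.

For $d=z=2$ and $|\omega|=1$, Eq. (11) reproduces the $l_B^{-6}$ tail found numerically in Ref. [2]. For Toom's automaton, $z\approx2.17$ [11] and the estimate $|\omega|=1.3\pm0.2$ of Ref. [2] give the exponent $6.8\pm0.4$.

**Discussion.** Results (i)–(iii) show that two steady states of local classical dynamics can share an interacting scaling limit while one has zero Markov length and the other has infinite Markov length. Adding derivatives to the coupling never removes the divergence.

The proof uses a one-way coupling to a Gaussian field, so it does not cover Toom's automaton or perturbations of a single Ising field. For those, Eq. (11) is a scaling prediction. The exponents in Eqs. (6)–(8) are not optimized, and Eq. (11) does not apply directly to Eq. (3), whose two fields have different $z$. Cutoff suppression of the exact CMI at $n=3$, or at strong coupling, remains open.

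## End Matter

Here we prove (i) and (ii). Since $I(l,l_B)\ge I(1,l_B+l)$, it suffices to take $A=\{0\}$.

Let $Q_L=\{|x|_\infty\le L\}$. Write $\mathcal O_L$ for the present spins and heights in $Q_L$, and $\mathcal O$ for the entire snapshot. Fix a smooth $\varphi\ge0$ with unit integral, supported in $[-1,1]^d$, and set

$$w_x=L^{-d}\varphi(x/L),\qquad W=\langle w,Y\rangle .$$

The lazy random-walk kernel $\Pi^t$ obeys the standard bound $\|\nabla^j\Pi^t\|_{\ell^1}\lesssim(1+t)^{-j/2}$, and $\|\nabla^jw\|_{\ell^1}\lesssim L^{-j}$. Summing over $t$ in Eq. (4), we find for every spin history

$$|\langle w,Z\rangle|\lesssim L^{2-n},\quad |W|\lesssim L^{-n},\quad |Z_x^{>T}|\lesssim T^{1-n/2},\quad|\nabla Z_x^{>T}|\lesssim T^{(1-n)/2}, \tag{12}$$

where $Z^{>T}$ contains the terms with $t>T$. The first bound holds for any smooth compactly supported $\varphi$, which proves (i).

Let $\nu=\Lambda\psi^0$. This Gaussian field has covariance $\Lambda\le1$, and $\nu_y$ is independent of $\mathcal O_L$ for $y\notin Q_L$. We use the Cameron–Martin formula: shifting $\psi^0$ by $h$ multiplies its distribution by $\exp(\langle h,\nu\rangle-\frac12\langle h,\Lambda h\rangle)$.

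*Step 1: Small CMI makes the score local.* This link is familiar from diffusion models [12]. We need a quantitative form. Define

$$\sigma_x=E[\nu_x|\mathcal O],\qquad \delta(L)=\|\sigma_0-E[\sigma_0|\mathcal O_L]\| .$$

We claim that for every integer $j\ge2$ and $L\ge2$,

$$\delta(L)^2\le c_j\,I(1,L)^{1-1/j}. \tag{13}$$

Let $p$ be the density on a large cube $ABC'$ with $AB=Q_L$. Put $q=p_{AB}p_{BC'}/p_B$ and $\partial=\partial/\partial\psi_0$. By Cameron–Martin, $\partial^ip/p$ and $\partial^iq/q=\partial^ip_{AB}/p_{AB}$ are conditional means of a Hermite polynomial in $\nu_0$. Their moments, under $p$ and $q$ respectively, are therefore bounded uniformly in the cubes. So are the $L^2$ norms of $\partial^j\sqrt p$ and $\partial^j\sqrt q$.

Set $f=\sqrt p-\sqrt q$, $S=\partial\log p$ and $S_L=\partial\log q$. The Hellinger bound gives $\|f\|_2^2\le D(p\|q)\le I(1,L)$. Also

$$\sqrt p\,(S-S_L)=2\partial f-S_Lf .$$

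Plancherel's and Hölder's inequalities give

$$\|\partial f\|_2\le\|f\|_2^{1-1/j}\|\partial^jf\|_2^{1/j},\qquad\|S_Lf\|_2\le\|f\|_2^{1-1/j}\|S_L^jf\|_2^{1/j}.$$

The last factors are bounded, since $S_L$ has the same distribution under $p$ and $q$. Finally, $S_L=-E[\nu_0|\mathcal O_L]$, and $S\to-\sigma_0$ in mean square as the outer cube grows. This proves Eq. (13).

*Step 2: The estimation error is short-ranged.* The field $\Lambda\psi=\nu+\epsilon Y$ is locally observable. Hence $\epsilon E[Y|\mathcal O]=\Lambda\psi-\sigma$, which is Tweedie's formula [13]. The covariance $M(y)$ of the error $Y-E[Y|\mathcal O]$ thus satisfies

$$\epsilon^2M(y)=\Lambda(y)-E[\sigma_0\sigma_y].$$

For $y\notin Q_L$ we have $\Lambda(y)=0$ and $E[\sigma_y|\mathcal O_L]=0$. So $\sigma_0$ may be replaced by $\sigma_0-E[\sigma_0|\mathcal O_L]$ in this formula. Since $\|\sum_ya_y\sigma_y\|^2\le\sum_ya_y^2$, Cauchy–Schwarz gives

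$$\sum_{y\notin Q_L}M(y)^2\le\epsilon^{-4}\delta(L)^2 . \tag{14}$$

*Step 3: A short-ranged error is small.* Let

$$m(L)=E\operatorname{Var}(W|\mathcal O)=\sum_{x,y}w_xw_yM(x-y).$$

We use the spectral measure $\rho$ defined by $G(y,t)=\int e^{ik\cdot y}\theta^t\rho(dk\,d\theta)$, with $0\le\theta\le1$ (App. A). Inside momentum integrals, $\Pi\in[0,1]$ and $\Lambda\asymp k^2$ denote Fourier symbols.

Equation (5) implies $\rho(|k|\le k_0)\lesssim k_0^{d-2+\eta}$, as one sees from the variance of a block spin. Since $\Lambda\sum_t\Pi^t\le2$ and $\hat w$ decays rapidly for $L|k|\gg1$,

$$m(L)\le\|W\|^2\le4\int|\hat w\hat D|^2d\rho\lesssim L^{2-2n-d-\eta}. \tag{15}$$

By Poisson summation, $\sum_xw_xw_{x+y}=L^{-d}\Psi(y/L)$ up to errors smaller than any power of $L$. Here $\Psi$ is the autocorrelation of $\varphi$, which is smooth, even and compactly supported. Taylor expanding $\Psi$ gives

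$$L^dm(L)=\sum_{j=0}^{n-1}a_jL^{-2j}+O\Big(L^{-2n}\Big[1+\sum_y|y|^{2n}|M(y)|\Big]\Big), \tag{16}$$

with $a_j$ independent of $L$. If the moment in brackets is finite, then Eq. (15) and $\eta>0$ force every $a_j$ to vanish. In that case

$$m(L)\lesssim L^{-2n-d}. \tag{17}$$

*Step 4: The heights reveal little about the distant past.* Let $\mathcal F_T$ denote $s^0,\dots,s^T$, and take $L=\lfloor\sqrt T\rfloor$. We bound the mutual information $\iota$ between the full spin history and the heights in $Q_{2L}$, conditional on $\mathcal F_T$.

Given $\mathcal F_T$, these heights depend on the remaining history only through the shift $\epsilon Z^{>T}$. Multiply $Z^{>T}$ by a cutoff that equals one on $Q_{2L}$, vanishes outside $Q_{3L}$, and has gradient $O(1/L)$. Call the result $h$.

The information $\iota$ is at most the mean relative entropy between the shifted and unshifted Gaussian fields. By Eq. (12) and $n\ge d+1$,

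$$\iota\le\frac{\epsilon^2}2E\langle h,\Lambda h\rangle\lesssim L^{d+2-2n}\le L^{-d}.$$

By Pinsker's inequality, revealing these heights lowers the mean conditional variance of $W$ by at most $2\iota\sup|W|^2\lesssim L^{-2n-d}$. Together with $\mathcal F_T$, they determine $\mathcal O_{2L}$.

Passing from $\mathcal O_{2L}$ to $\mathcal O$ lowers the variance by at most $\epsilon^{-2}\delta(L)^2\|w\|_{\ell^1}^2$. This follows from Tweedie's formula at each site of $Q_L$. Altogether,

$$E\operatorname{Var}(W|\mathcal F_T)\lesssim m(L)+\delta(L)^2+L^{-2n-d}. \tag{18}$$

*Step 5: The distant past fluctuates strongly.* By reversibility, $s^0,s^1,\dots$ is again a Markov chain with transition operator $\mathsf K$. The martingale increment of $W$ at step $t$ is $F_t(s^t)-\mathsf KF_t(s^{t-1})$, where

$$F_t=\Big\langle w,\Lambda D\Pi^t\sum_{j\ge0}\Pi^j\mathsf K^js\Big\rangle .$$

Its variance is $\|F_t\|^2-\|\mathsf KF_t\|^2$. Summing over $t>T$ gives

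$$E\operatorname{Var}(W|\mathcal F_T)=\int|\hat w\hat D|^2\,\Lambda\,\Pi^{2T+2}\frac{1-\theta^2}{(1-\Pi\theta)^2}\,d\rho .$$

Define the response function $R(y,t)=G(y,t)-G(y,t+1)$. Using $(1-u)^{-2}\ge T^2u^T/2$ for $0\le u<1$, we obtain

$$E\operatorname{Var}(W|\mathcal F_T)\ge\frac{T^2}2\int\frac{d^dk}{(2\pi)^d}\,|\hat w\hat D|^2\Lambda\,\Pi^{3T+2}\,\hat R(k,T). \tag{19}$$

The integrand is nonnegative. Appendix A shows that for every large $L_1$ there is a *good* scale $L=\lfloor\sqrt T\rfloor\in[L_1,L_1^{2/\kappa}]$, at which

$$\hat R(k,T)\ge\tfrac14T^{\kappa/2-1}\qquad\text{for }|k|\le k_T=\frac1{\sqrt T\log T}. \tag{20}$$

On this ball $|\hat w|$ and $\Pi^{3T+2}$ are bounded below, and $\int|\hat D|^2\Lambda\,d^dk\asymp k_T^{2n+2+d}$. So Eq. (19) is at least of order $L^{\kappa-2n-d}$, up to a power of $\log L$. Comparing with Eq. (18), every large good scale satisfies

$$L^{2n+d}\,[m(L)+\delta(L)^2]\gtrsim L^{\kappa/2}. \tag{21}$$

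*Step 6: Conclusion.* Suppose $I(1,L)\lesssim L^{-p}$ with $p>4n+d$. Equation (13) with large $j$ gives $\delta(L)\lesssim L^{-p'}$ for some $p'>2n+d/2$. Equation (14) and Cauchy–Schwarz on dyadic shells then give $\sum_y|y|^{2n}|M(y)|<\infty$. Hence Eq. (17) holds, contradicting Eq. (21). This proves the second statement in (ii).

For Eq. (6), suppose that $\delta(L_0)\le L_0^{-N'}$ at a single large $L_0$. Apply the Taylor expansion only to $y\in Q_{L_0}$, and bound the remaining terms by Eq. (14). For $L\ge L_0$,

$$L^dm(L)=\sum_{j<n}a_jL^{-2j}+O(L_0^{2n+d}L^{-2n})+O(L^{d}L_0^{-N'}). \tag{22}$$

Fix an integer $\alpha$ with $\alpha\kappa/2\ge2n+d+1$, and take a good scale $L\in[L_0^\alpha,L_0^{2\alpha/\kappa}]$. Set $L_2=L_0^{\alpha'}$, with the integer $\alpha'$ large enough that $L_2^{-\eta}\le L^{-2n}$ and $L_2^{2-\eta}\ge L_0^{2n+d}$. Choose $N'\ge\alpha'(2n+d)$, so that the last error in Eq. (22) is dominated by the first at all scales up to $nL_2$. None of these exponents depends on $L_0$ or $\epsilon$.

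Evaluate Eq. (22) at $L_2,2L_2,\dots,nL_2$ and use Eq. (15). Inverting the resulting fixed Vandermonde matrix gives

$$|a_j|\lesssim L_2^{2j+2-2n-\eta}\le L_2^{-\eta}\le L^{-2n}.$$

At the good scale, the left side of Eq. (21) is then $O(L_0^{2n+d})$, since $\delta(L)\le\delta(L_0)$. The right side is at least $L_0^{2n+d+1}$, a contradiction.

Thus $\delta(L_0)>L_0^{-N'}$ for all large $L_0$. Equation (13) with $j=2$ gives Eq. (6) with $N=4N'$.

## Appendix A: Properties of the critical dynamics

*Positivity and locality.* The operator $\mathsf K$ is the average of the orthogonal projections $E_U$ over the random set $U$ of updated sites. It is therefore self-adjoint, with spectrum in $[0,1]$, and it commutes with translations. This defines $\rho$. In particular, $\hat R(k,t)$ is nonnegative and nonincreasing in $t$.

For $\epsilon\neq0$, the difference $\langle\psi_x(0)s_y(-1)\rangle-\langle\psi_x(0)s_y(1)\rangle$ has spectral weight $\epsilon\hat D\,\Pi(1-\theta^2)/(1-\Pi\theta)$. This is not identically zero, so detailed balance fails.

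Put

$$g_y=(1-\mathsf K)s_y=p_0(1-E_y)s_y,\qquad p_0=2^{-2d-1}.$$

Then $R(y,t)=\langle g_0\,\mathsf K^ts_y\rangle$ is $p_0$ times the mean covariance of $s_0$ and $\mathsf K^ts_y$ given all other spins. The dynamics is monotone, so $R(y,t)\ge0$. Also $R(y,t)=0$ for $|y|_1>t$.

Carne's identity [14] states that $\mathsf K^t=\sum_j\Pr(|X_t|=j)\,\mathrm T_j(\mathsf K)$. Here $X_t$ is a simple random walk on $\mathbb Z$ and $\mathrm T_j$ is the Chebyshev polynomial. Since $\|\mathrm T_j(\mathsf K)\|\le1$, the function $\mathsf K^ts_y$ is within $2e^{-\varrho^2/2t}$, in the norm $\|\cdot\|$, of a function of the spins at distance less than $\varrho$ from $y$. Hence

$$R(y,t)\le2e^{-|y|^2/2t}. \tag{A1}$$

*Derivation of Eq. (20).* Let $r(t)=\hat R(0,t)\le1$, so that $\chi(t)=\sum_{t'<t}r(t')$. Set $T_1=L_1^2$. If $r(T)<T^{\kappa/2-1}$ throughout $[T_1,T_1^{2/\kappa}]$, then $\chi(T_1^{2/\kappa})\lesssim T_1$. This contradicts Eq. (5), so some $T$ in this window has $r(T)\ge T^{\kappa/2-1}$.

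By Eq. (A1), sites with $|y|>\sqrt T\log T$ contribute less than any power of $T$ to $\hat R(k,T)$. At all other sites $\cos(k\cdot y)\ge\frac12$ for $|k|\le k_T$. Positivity of $R$ now gives Eq. (20).

*Derivation of Eq. (5) in two dimensions.* We use three published facts about the critical model.

- The correlation obeys $G(y,0)\asymp|y|^{-1/4}$ [15]. This is the first part of Eq. (5).
- The central magnetization of a square of side $\ell$ with plus boundary conditions is $O(\ell^{-1/8})$ [15].
- The heat-bath generator in that square has gap at least $\ell^{-c}$ for a constant $c$ [16].

Freeze all spins outside the square to plus. The resulting transition operator satisfies $1-\mathsf K_\ell\ge p_0(1-E_x)$ for each $x$ in the square. Averaging over $x$ shows that its gap is at least $p_0\ell^{-c-2}$.

By monotonicity, $G(y,t)$ is at most the central magnetization of this chain at time $t$, started from all plus. Every configuration has stationary probability at least $e^{-O(\ell^2)}$, so

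$$G(y,t)\lesssim\ell^{-1/8}+\exp[O(\ell^2)-p_0t\ell^{-c-2}].$$

Taking $\ell$ to be a small power of $t$ gives $G(y,t)\lesssim t^{-a}$ for some $a>0$.

Every term in $\chi(t)$ is nonnegative. Keep only $|y|\le c't^{4a}$, with $c'$ small enough that $G(y,t)\le G(y,0)/2$ there. This gives $\chi(t)\gtrsim t^{7a}$.

## Appendix B: Derivation of Eq. (8)

Take $l_B\ge4$ and $|\epsilon|\le1$. Constants $c$ in this appendix do not depend on $\epsilon$.

Replace $Z$ by its restriction to a large finite set $\Omega$. This leaves the state in $\Omega$ unchanged, so a bound uniform in $\Omega$ suffices. Generate the past from the present spins using independent random variables $u=(u_y)$, where $u_y$ contains all the randomness at site $y$. Cameron–Martin gives $P=P_0\mathcal Z$, with

$$\mathcal Z=E_u\exp\sum_{x\in\Omega}\Big[\epsilon(\Lambda\psi)_xZ_x-\tfrac{\epsilon^2}2Z_x(\Lambda Z)_x\Big].$$

*Reduction to a second difference.* Given the configuration in $B$, draw two independent samples $(a,c)$ and $(a',c')$ in $A\cup C$. The mixed sample $(a,c')$ has distribution $Q=P_{AB}P_{BC}/P_B$.

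The function $\log(Q/P_0)$ is a sum of functions on $AB$ and on $BC$, so it has the same mean under $P$ and $Q$. Hence

$$I\le D(P\|Q)+D(Q\|P)=\tfrac12E\Delta,\qquad\Delta=\log\frac{\mathcal Z(a,c)\,\mathcal Z(a',c')}{\mathcal Z(a,c')\,\mathcal Z(a',c)}. \tag{B1}$$

*Decomposition by scale.* Let $U_X$ be the change in the $x$-th term of the exponent when the sum in Eq. (4) is extended from $t<2^{j-1}$ to $t<2^j$. For $j=0$ we start from the empty sum. This term depends only on $s,\psi,u$ in a cube $X=X_{x,j}$ of side $O(2^j)$ centered at $x$. In all four configurations of Eq. (B1),

$$|U_X|\le b_X=c|\epsilon|\,\vartheta_x2^{-j(n/2-1)},\qquad\vartheta_x=1+|(\Lambda\psi)_x|+|(\Lambda\psi')_x|,$$

where $\psi$ and $\psi'$ belong to the two unmixed samples.

Deleting the cubes that meet both $A$ and $C$ changes $\Delta$ by at most $4\sum b_X$ over those cubes. For the others, interpolate $U_X$ linearly between $a$ and $a'$, or between $c$ and $c'$. The remaining part of $\Delta$ is the integral of a mixed second derivative. This derivative is a sum of covariances in the tilted distribution of $u$. Each covariance involves a function bounded by $2b_X$ on a cube meeting $A$, and a function bounded by $2b_{X'}$ on a cube meeting $C$.

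*Bounding the covariances.* We use the two-replica argument of Ref. [17]. The weight of two replicas $u,u'$ is proportional to $\prod_X(1+q_X)$, where

$$q_X=e^{U_X(u)+U_X(u')+2b_X}-1\ge0 .$$

Given $u,u'$, declare each cube open independently with probability $q_X/(1+q_X)\le4b_X$. Given the open cubes, the distribution is invariant under exchanging $u$ and $u'$ on $X$ together with the open clusters touching it. Thus only configurations that connect $X$ to $X'$ contribute to the covariance, which is at most $8b_Xb_{X'}$ times the connection probability.

A shortest connecting chain uses distinct centers, because concentric cubes are nested. Therefore

$$|\Delta|\le\sum_{X_1,\dots,X_k}\ \prod_{i=1}^k4b_{X_i}. \tag{B2}$$

The sum runs over chains of successively intersecting cubes from $A$ to $C$, in which each center occurs at most three times.

*Summing over chains.* We have $|(\Lambda\psi)_x|\le|\nu_x|+c$. For any finite set $S$, the bound $\Lambda\le1$ gives $E\exp(2\sum_{x\in S}|\nu_x|)\le(2e^2)^{|S|}$. Cauchy–Schwarz then yields $E\prod_i\vartheta_{x_i}\le c^k$ for each chain.

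The product of the side lengths in a chain is at least $l_B$. At most $cl^d2^{dj}$ cubes of scale $j$ meet $A$, and at most $c2^{d(j+j')}$ cubes of scale $j'$ meet a given cube of scale $j$. Consequently

$$E|\Delta|\le l^dl_B^{-p}\sum_{k\ge1}\Big[c|\epsilon|\sum_{j\ge0}2^{j(2d+p+1-n/2)}\Big]^k .$$

Both sums converge for $p<n/2-2d-1$ and small $|\epsilon|$, which proves Eq. (8).

## Appendix C: Cutoff suppression and genericity at second order

*Derivation of Eq. (7).* Expanding the Cameron–Martin factor to first order gives

$$V=\sum_{x,t}v_{x,t},\qquad v_{x,t}=(D^{\mathsf T}\Pi^t\Lambda\psi)_x\;\mathsf K^ts_x .$$

One may first restrict the coupling to finitely many $x$. The estimates below show that $V_\times$ converges when this restriction is removed.

Let $\varrho_x=\frac13\max\{\operatorname{dist}(x,A),\operatorname{dist}(x,C)\}\ge l_B/6$, and fix a small $\delta>0$. Apply Carne's identity to both $\mathsf K$ and $\Pi$. It shows that $v_{x,t}$ is within $O(e^{-\varrho_x^2/2t})$ of a function supported in $AB$ or in $BC$. The projection $\times$ annihilates such functions. Hence all terms with $\varrho_x\ge t^{1/2+\delta}$ together contribute less than any power of $l_B$.

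The other terms require $t^{1/2+\delta}>l_B/6$. At each such $t$ they involve $O(t^{d/2+d\delta})$ sites. Under $P_0$ the heights are independent of the spins, and $\Lambda|\hat D|^2\Pi^{2t}\lesssim t^{-n-1}$. So their sum at fixed $t$ has squared norm $O(t^{-n-1+d/2+d\delta})$. Summing the norms over $t$ gives

$$\|V_\times\|\lesssim l_B^{1-n+d/2+O(\delta)},$$

which is Eq. (7).

*Proof of (iv).* Since $V$ is linear in the perturbation, $\|V_\times\|$ is a seminorm. The perturbations with faster-than-power decay therefore form a linear subspace. It remains to show that Eq. (3) lies outside it.

Take $A=\{0\}$, $y\in C$ and $f_y=(\Lambda\psi)_0\,g_y$. Under $P_0$, this function has zero mean given $AB$ and zero mean given $BC$. Hence

$$\langle V_\times f_y\rangle_0=\langle Vf_y\rangle_0=(\Lambda D\Gamma)(-y),\qquad\Gamma=\sum_{t\ge0}\Pi^tR(\cdot,t).$$

Suppose $I^{(2)}(1,l_B)$ decays faster than every power. Then so does $\Lambda D\Gamma$, and so does the kernel $M'$ with symbol $|\hat D|^2\Lambda\hat\Gamma$. Define $m'(L)=\sum_{x,y}w_xw_yM'(x-y)$.

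The spectral weight of $\Gamma$ is $(1-\theta)/(1-\Pi\theta)\le1$. Thus Eq. (15) holds for $m'$ with $n$ replaced by $n+1$, and Step 3 gives $m'(L)\lesssim L^{-2n-2-d}$.

On the other hand, $\hat\Gamma(k)\ge T\,\Pi^T\hat R(k,T)$. Equation (20) then gives $m'(L)\gtrsim L^{-2n-2-d+\kappa/2}$ at good scales. This contradiction proves (iv).
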